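# A SHORT PROOF OF COSTIN'S THEOREM ON THE POLES OF TRUNCATED PAINLEVÉ I SOLUTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. O. Costin proved that the outermost poles of a truncated solution of Painlevé's first equation can be located from the constant $C$ in its exponential series. We give a shorter proof. The coefficients of the series arise from one another by sums, products and tail integrals, and bounds on logarithmic derivatives pass through these three operations. A single induction therefore turns the recursive differential equations into an algebraic inequality, which controls the radius of convergence. One local lemma then identifies both the real and the complex poles, so the Painlevé property is not needed. We also sharpen the bounds on the real pole and correct one error term in the original statement.

## 1. INTRODUCTION AND NOTATIONS

Painlevé's first equation, P1, is

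$$y''=6y^2+z. \tag{1.1}$$

In the variables $30x=(-24z)^{5/4}$, $y=\sqrt{-z/6}\,\big(1-\frac{4}{25x^2}+h(x)\big)$ it reads

$$h''+\frac1x h'=h+\frac12h^2+\frac{392}{625x^4}. \tag{1.2}$$

The solutions of (1.2) that decay on $\mathbb R^+$ are called truncated. They depend on one constant $C$, which multiplies an exponentially small term. The main result of [1], its Proposition 1, expands them in powers of $C$ and locates their outermost poles in terms of $C$. We reprove all six parts of it.

The asymptotic location of pole arrays was later extended to general systems in [4], and refined for P1 in [5]. We know of no other proof of the statements in [1] that hold for finite $C$.

### 1.1. Notes on Borel summation

Only the last part of the theorem involves Borel summation. Equation (1.2) has the formal solutions

$$\tilde h_0+\sum_{k\ge1}C^kx^{-k/2}e^{-kx}\tilde h_k,$$

where the $\tilde h_k$ are power series in $1/x$, with $\tilde h_0=-\frac{392}{625}x^{-4}+\cdots$ and $\tilde h_1=1+\cdots$. Let $\mathcal{LB}$ be the balanced Borel summation of [2]. We use its basic properties in the following form (see [2, §1.3], and [5] for the case of P1).

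**(B1)** $\mathcal{LB}$ extends convergent summation, is linear and multiplicative, and commutes with differentiation and conjugation. The functions $\mathcal{LB}\tilde h_k$ exist on a common half-line and are asymptotic to $\tilde h_k$.

**(B2)** The two lateral Borel sums $h^\pm$ of $\tilde h_0$ solve (1.2). They are analytic and $O(x^{-4})$ for large $x$ with $0\le\pm\arg x\le\pi/2$. As $x\to+\infty$,

$$x^{1/2}e^x(h^--h^+)\to S,\qquad x^{1/2}e^x\Big(\mathcal{LB}\tilde h_0-\frac{h^++h^-}2\Big)\to0 .$$

The first limit defines the Stokes constant $S$. The second expresses that the summation is balanced.

### 1.2. Discussion of the method

For large $x$, equation (1.2) is close to $G''=G+\frac12G^2$, which has the solution

$$G(t)=\sum_{k\ge1}12k\,e^{-kt}=\frac{3}{\sinh^2(t/2)}\qquad(\Re t>0). \tag{1.3}$$

The terms of this series obey an algebraic recursion, because differentiation multiplies the $k$th term by $-k$. Lemma 3 shows that the same is true for (1.2), up to a factor $1+O(1/x)$ that is *uniform in $k$*.

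This is the main new step. It replaces the Green function, monotonicity and lower bound lemmas of [1]. It also shows that the radius of convergence in $C$ is a true limit, continuous and strictly increasing in $x$.

The second simplification concerns the nature of the singularities. In [1] they are recognized as double poles by proving that every solution of P1 is meromorphic in $\mathbb C$. We only need a local criterion, Lemma 6, which follows from continuous dependence on initial data.

The recursion, the use of positivity, the upper bound on the coefficients, the comparison with partial sums and the profile (1.3) all come from [1]. Step 4 below adapts Fekete's subadditivity argument. The variables in Lemma 6 go back to Painlevé (see [8], [9]). Related local statements were derived from a normal form in [3, Remark 7] and from Okamoto's space in [6, Lemma 4.2].

## 2. MAIN RESULTS

*Notations.* Fix a real solution $h_0$ of (1.2) and a number $A\ge9/4$ such that

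$$-x^{-4}\le h_0(x)\le0\qquad(x>A). \tag{2.1}$$

This is slightly weaker than the hypothesis in [1]. For $C\ne0$ let $\ell=\ln(C/12)$, with the principal branch, and let $x_1>0$ solve $x_1+\frac12\ln x_1=\Re\ell$. For $C=0$ put $x_1=0$. Finally, let

$$C_0=12\min_{t\ge A}\sqrt t\,e^t\Big(1-\frac9{4t}\Big)^{-1}.$$

**Proposition 1.** *(i) There are functions $h_k$, independent of $C$ and determined recursively by the linear equations (3.3), such that for each $C\in\mathbb C$ the series*

$$h(x;C)=\sum_{k=0}^\infty C^kx^{-k/2}e^{-kx}h_k(x) \tag{2.2}$$

*converges for $x>\max\{A,x_1\}$ to a solution of (1.2). Every solution with $|h(x)|<1$ for large positive $x$ has this form, for a unique $C$.*

*(ii) For $k\ge1$ and $x>A$,*

$$\frac{k}{12^{k-1}}\,e^{-7k/(4x)}\le h_k(x)<\frac{k}{12^{k-1}}=\lim_{t\to\infty}h_k(t). \tag{2.3}$$

*The limit $\lim_{k\to\infty}h_k(x)^{-1/k}$ exists and equals $12+O(1/x)$.*

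*(iii) If $C>C_0$, the equation*

$$x^{1/2}e^x\lim_{k\to\infty}h_k(x)^{-1/k}=C \tag{2.4}$$

*has exactly one solution $x_p>A$. This point is a double pole of $h(x;C)$, and is its only singularity on $[x_p,\infty)$.*

*(iv) For $C>C_0$, the pole $x_p$ is strictly increasing in $C$, and*

$$0\le\ell-x_p-\frac12\ln x_p\le\frac7{4x_p}<-\ln\Big(1-\frac9{4x_p}\Big). \tag{2.5}$$

*Consequently,*

$$x_p=\ell-\frac12\ln\ell+\frac{\ln\ell}{4\ell}+O(1/\ell)\qquad(C\to+\infty). \tag{2.6}$$

*(v) Fix $N\in\mathbb N$ and $\epsilon>0$. As $C\to\infty$ in $\mathbb C$, the function $h(x;C)$ has double poles at points*

$$x_p(C;k)=\ell-\frac12\ln\ell+2k\pi i+o(1)\qquad(k\in\mathbb Z,\ |k|\le N), \tag{2.7}$$

*and is analytic in $\{|\Im x|\le N,\ \Re x>\Re x_p(C;0)+\epsilon\}$.*

*(vi) If $h_0=\mathcal{LB}\tilde h_0$, then $h_k=\mathcal{LB}\tilde h_k$ for all $k$, and*

$$x^{1/2}e^xh(x;C)\to C\pm\tfrac12S\qquad(x\to\pm i\infty). \tag{2.8}$$

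**Notes.** (1) In the arXiv version of [1], formula (2.6) lacks the term $\ln\ell/(4\ell)$. That form is incompatible with the bounds on $x_p$ stated there, as the computation in Step 7 shows. Every other assertion of [1, Proposition 1] is contained in the statement above. In particular, the upper limits in [1] are limits.

(2) A pair $h_0,A$ exists. Indeed, (1.2) follows from

$$h(x)=-\frac12\int_r^\infty e^{-|x-t|}\Big(\frac tx\Big)^{1/2}\Big(\frac{392}{625t^4}+\frac{h(t)^2}2-\frac{h(t)}{4t^2}\Big)dt .$$

The quantity $\frac12\int_r^\infty e^{-|x-t|}(x/t)^{7/2}dt$ is at most $1+O(1/r)$ for $x\ge r$, and tends to $1$ as $x\to\infty$. So for large $r$ the right side is a contraction of the real unit ball of the norm $\sup_{x\ge r}x^4|h|$. Its fixed point satisfies $x^4h\to-392/625$. By Lemma 2, every other real decaying solution has the same behavior, and can also serve as $h_0$.

## 3. PROOFS AND FURTHER RESULTS

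We use one textbook fact about linear equations [7, Ch. XI, §9].

**(L)** If $V$ is continuous and $\int^\infty|V-1|<\infty$, then $D''=VD$ has solutions $D_\pm$ with $D_\pm\sim e^{\pm x}$ and $D_\pm'\sim\pm e^{\pm x}$ as $x\to+\infty$. In particular, every bounded solution is a multiple of $D_-$.

**Lemma 2.** *If $h$ solves (1.2) and $|h|<1$ for large positive $x$, then $c(h)=\lim_{x\to+\infty}x^{1/2}e^x(h-h_0)$ exists and determines $h$.*

*Proof.* For two solutions $h,\hat h$, the function $D=\sqrt x\,(h-\hat h)$ satisfies

$$D''=\Big(1+\frac{h+\hat h}2-\frac1{4x^2}\Big)D. \tag{3.1}$$

Take $\hat h=h_0$ and $\rho=|D|^2$. For large $x$ the coefficient in (3.1) has real part at least $1/8$. Hence $\rho''\ge\rho/4$, that is, $(\rho'+\rho/2)'\ge\frac12(\rho'+\rho/2)$. If $\rho'+\rho/2$ were positive at some large $x$, then $\rho$ would grow exponentially, whereas $\rho=O(x)$. So $\rho'\le-\rho/2$, and $D$ decays exponentially.

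Thus $h$ is integrable at infinity, and (L) shows that $c(h)$ exists. If $c(h)=c(\hat h)$, then (L) applies to (3.1) and $D=o(e^{-x})$, so $D=0$. □

### 3.1. The series (2.2) on the real axis

*Step 1. The recursion.* The function $h=h_0+u$ solves (1.2) exactly when

$$Lu=\tfrac12u^2,\qquad\text{where } Lu=u''+\frac1xu'-(1+h_0)u. \tag{3.2}$$

Write $e_k=x^{-k/2}e^{-kx}$ and $F_k=e_kh_k$. Substituting $u=\sum_{k\ge1}C^kF_k$ gives

$$LF_1=0,\qquad LF_k=Q_k:=\frac12\sum_{0<j<k}F_jF_{k-j}\quad(k\ge2). \tag{3.3}$$

With $F_1=x^{-1/2}H$, the first equation becomes $H''=qH$, where $q=1+h_0-\frac1{4x^2}$. Since $A^2>17/4$, condition (2.1) gives $(1-\frac1{4x^2})^2\le q<1$ on $(A,\infty)$.

Let $H\sim e^{-x}$ be the real solution given by (L). Since $(HH')'=H'^2+qH^2>0$ and $HH'\to0$, we have $H>0>H'$ on $(A,\infty)$. The identity $H'(x)^2=\int_x^\infty q\,(-H^2)'\,dt$ exhibits $(H'/H)^2$ as an average of $q$ over $[x,\infty)$. Therefore

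$$1-\frac1{4x^2}\le-\frac{H'}H<1,\qquad\text{and by integration}\qquad e^{-1/(4x)}\le h_1=e^xH<1. \tag{3.4}$$

Let $Ig(x)=\int_x^\infty g$. We have $L(F_1f)=(H^2f')'/(xF_1)$. Hence, for continuous $g=O(e^{-2x})$, the function

$$Kg=F_1\,I\big(H^{-2}\,I(xF_1g)\big) \tag{3.5}$$

solves $LF=g$ and is $O(e^{-2x})$. By (L) it is the only such solution. The operator $K$ preserves positivity. We define $F_k=KQ_k$ for $k\ge2$, so that all $F_k$ are positive on $(A,\infty)$.

*Step 2. Decay rates.* Say that a positive function $g$ on $[r,\infty)$ has *rate in* $[\alpha,\beta]$ if $\alpha\le-g'/g\le\beta$ there. This property is preserved by sums, and rates add under multiplication. If $\alpha>0$, integrating $\alpha g\le-g'\le\beta g$ gives

$$\alpha\,Ig\le g\le\beta\,Ig. \tag{3.6}$$

Since $g=-(Ig)'$, this says that $Ig$ also has rate in $[\alpha,\beta]$.

**Lemma 3.** *For $x>A$,*

$$\Big|\frac{F_k'}{F_k}+k\Big|\le\frac{3k}{4x}\quad(k\ge1),\qquad\quad Q_k\le e^{3/(2x)}(k^2-1)F_k\quad(k\ge2).$$

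*Proof.* Fix $r>A$ and work on $[r,\infty)$. Put $d=\frac3{4r}<\frac13$ and $J=[1-d,1+d]$. By (3.4), $F_1$ has rate in $J$. The functions $\omega=x^{-1/2}H^3$ and $H^{-2}$ have rates in

$$J_1=\Big[3-\frac3{4r^2},\,3+\frac1{2r}\Big]\qquad\text{and}\qquad J_2=\Big[-2,\,-2+\frac1{2r^2}\Big]$$

respectively. As $r>2$, we have $J_1\subset3J$ and $J_1+J_2\subset J$.

In terms of $f_k=F_k/F_1$, the recursion is

$$f_1=1,\qquad f_k=I\big(H^{-2}I(\omega P_k)\big),\qquad P_k=\frac12\sum_{0<j<k}f_jf_{k-j}.$$

Suppose that $f_j$ has rate in $(j-1)J$ for all $j<k$. Then $P_k$ has rate in $(k-2)J$. So $\omega P_k$ and its integral have rate in $(k-2)J+J_1\subset(k+1)J$. The outer integrand and its integral $f_k$ then have rate in $(k-2)J+J_1+J_2\subset(k-1)J$. This completes the induction, and shows that $F_k$ has rate in $kJ$.

Applying (3.6) to the same two integrals gives

$$F_k\ge\frac{F_1H^{-2}\omega P_k}{(k+1)(k-1)(1+d)^2}=\frac{Q_k}{(k^2-1)(1+d)^2}.$$

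Both claims follow on taking $x=r$. □

*Step 3. Proof of (2.3).* Since $\sum_{0<j<n}j(n-j)=(n^3-n)/6$, the sequence $a_n=12\kappa nw^n$ gives equality in

$$\frac12\sum_{0<j<n}a_ja_{n-j}\le\kappa(n^2-1)a_n\qquad(n\ge2). \tag{3.7}$$

By induction, every positive sequence satisfying (3.7) obeys

$$a_n\ge12\kappa n\Big(\frac{a_1}{12\kappa}\Big)^n. \tag{3.8}$$

Take $a_n=F_n(x)$ and $\kappa=e^{3/(2x)}$. With (3.4), this gives

$$h_k\ge k\,12^{1-k}(h_1/\kappa)^k\ge k\,12^{1-k}e^{-7k/(4x)}.$$

For the upper bound, note that for $k\ge2$

$$Le_k=\Big(k^2-1+\frac{k^2-k}x+\frac{k^2}{4x^2}-h_0\Big)e_k>(k^2-1)e_k .$$

Suppose $F_j<j\,12^{1-j}e_j$ for all $j<k$; for $j=1$ this is (3.4). The equality case of (3.7), with $\kappa=1$, gives $Q_k<k\,12^{1-k}Le_k$. Applying $K$ yields $F_k<k\,12^{1-k}e_k$. The two bounds also give the limit in (2.3). □

*Step 4. The radius of convergence.*

**Lemma 4.** *The limit $R(x)=\lim_{k\to\infty}F_k(x)^{-1/k}$ exists for $x>A$. It is continuous and strictly increasing, and*

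$$12\sqrt x\,e^x\le R(x)\le12\sqrt x\,e^{x+7/(4x)}. \tag{3.9}$$

*Proof.* Fix $x>A$ and $m\ge1$. By Lemma 3, $Q_k\le2k^2F_k$. Discarding terms of $Q_{nm}$, we see that $a_n=F_{nm}$ satisfies (3.7) with $\kappa=3m^2$. Write a large $k$ as $nm+j$ with $1\le j\le m$. By (3.8),

$$F_k\ge\frac{F_jF_{nm}}{4k^2}\ge\frac{F_j}{4k^2}\Big(\frac{F_m}{36m^2}\Big)^n .$$

Hence $\liminf_kF_k^{1/k}\ge\big(F_m/(36m^2)\big)^{1/m}$. Taking the upper limit in $m$ shows that $F_k^{1/k}$ converges.

Now (3.9) follows from (2.3). By Lemma 3, the derivative of $-\frac1k\ln F_k$ lies in $[\frac23,\frac43]$. So do all difference quotients of $\ln R$. □

This completes the proof of (ii).

*Step 5. Proof of (i).* Consider the half-line $\{x>A:R(x)>|C|\}$. By (3.9) it contains every $x>\max\{A,x_1\}$. The $F_k$ are decreasing, and Lemma 3 and (3.3) give $F_k'=O(kF_k)$ and $F_k''=O(k^2F_k)$ uniformly. So $u=\sum_{k\ge1}C^kF_k$ converges there absolutely and locally uniformly, together with two derivatives, and solves (3.2).

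By (2.3), $u=CF_1+O(e^{-2x})$. Thus $c(h_0+u)=C$, and Lemma 2 gives the rest of (i). □

*Step 6. Proof of (iii).* Equation (2.4) is $R(x)=C$. If $C>C_0$, then (3.9) and the inequality $e^{7/(4t)}<(1-\frac9{4t})^{-1}$ give $R(t)<C$ for some $t>A$. By Lemma 4, (2.4) has a unique solution $x_p>A$. On $(x_p,\infty)$ the function $u$ is positive and decreasing, and $h$ is analytic because it solves (1.2).

Suppose $u$ stays bounded as $x\downarrow x_p$. Then so does $(xu')'$, by (3.2). Hence $u$ extends as a real solution to some interval $(x',\infty)$ with $A<x'<x_p$. On that interval $u=CF_1+K(u^2/2)$, by the uniqueness in Step 1.

Let $u_n=\sum_{k=1}^nC^kF_k>0$. Then $u_1\le u$, and $u_n\le u$ implies

$$u_{n+1}\le CF_1+K(u_n^2/2)\le u.$$

So the series converges on $(x',x_p)$, where $R<C$. This is a contradiction.

Thus $h\to+\infty$ as $x\downarrow x_p$. Since $xu'$ is increasing, also $h'\to-\infty$. By l'Hôpital's rule and (1.2),

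$$\lim_{x\downarrow x_p}\frac{(xh')^2}{h^3}=\lim_{x\downarrow x_p}\frac{2x\,(xh')'}{3h^2}=\frac{x_p^2}3 .$$

For $\lambda=(12/h)^{1/2}$ this means that $\lambda\to0$ and $\lambda'\to1$, so $\lambda(x)\sim x-x_p$. Lemma 6 therefore applies at any $\xi>x_p$ close enough to $x_p$, and its disk contains $x_p$. Since $h$ is unbounded at $x_p$, this point is the double pole in the disk. □

*Step 7. Proof of (iv).* Since $x_p=R^{-1}(C)$, monotonicity and (2.5) follow from Lemma 4. As $C\to+\infty$, (2.5) gives

$$x_p=\ell-\tfrac12\ln x_p+O(1/\ell).$$

Hence $x_p=\ell-\frac12\ln\ell+o(1)$, and so $\ln x_p=\ln\ell-\frac{\ln\ell}{2\ell}+O(1/\ell)$. Substituting this back gives (2.6). □

### 3.2. Borel sums and the antistokes lines

*Proof of (vi).* Let $h_0=\mathcal{LB}\tilde h_0$. By (B1), the functions $e_k\,\mathcal{LB}\tilde h_k$, $k\ge1$, solve (3.3). The first is asymptotic to $e_1$ and the others are $O(e^{-2x})$. By (L) and the uniqueness in Step 1, they are the $F_k$.

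To prove (2.8), fix a sign. Put $C_\pm=C\pm S/2$ and $\Omega=\{|x|\ge r,\ 0\le\pm\arg x\le\pi/2\}$. The function $h=h^\pm+e_1g$ solves (1.2) when

$$g''-2g'=\Phi_g:=\Big(h^\pm-\frac1{4x^2}\Big)g+\frac12e_1g^2 .$$

This in turn follows from

$$g(x)=C_\pm+\int_0^\infty\frac{1-e^{-2s}}2\,\Phi_g(x+s)\,ds. \tag{3.10}$$

Consider functions $g$ continuous on $\Omega$ and analytic inside, with $\sup|g-C_\pm|\le1$. For $x\in\Omega$ and $s\ge0$ we have $|x+s|^2\ge|x|^2+s^2$ and $|e_1(x+s)|\le|x|^{-1/2}e^{-s}$. So the integral in (3.10) and its Lipschitz constant with respect to $g$ are both $O(|x|^{-1/2})$. For large $r$, the contraction principle gives a solution $g=C_\pm+O(|x|^{-1/2})$ on $\Omega$.

On the real axis, (B2) gives $c(h^\pm)=\mp S/2$, and hence $c(h)=C$. By Lemma 2, $h$ is the continuation of $h(x;C)$ to $\Omega$. Letting $x\to\pm i\infty$ proves (2.8). □

### 3.3. Poles for large complex $C$

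**Lemma 5.** *Fix $\delta,M>0$. For large $|C|$, the function $h(x;C)$ is analytic on the half-strip $r=\Re x\ge x_1+\delta$, $|\Im x|\le M$. There, uniformly in $x$ and $C$,*

$$(h,h')=\big(G(t),G'(t)\big)+O(1/r),\qquad t=x+\tfrac12\ln r-\ell. \tag{3.11}$$

*Proof.* On the half-strip $\Re t\ge\delta$, so $G(t)$ and $G'(t)$ are bounded. At the real point $x=r$, (2.3) and Lemma 3 give

$$C^kF_k=12k\,e^{-kt}\big(1+O(k/r)\big),\qquad C^kF_k'=-12k^2e^{-kt}\big(1+O(k/r)\big).$$

Also $h_0$ and $h_0'$ are $O(1/r)$, since $(xh_0')'=O(x^{-3})$. Summing over $k$ proves (3.11) at $x=r$.

Now keep $r$ fixed and move along the segment $x=r+is$, $|s|\le M$. Let $Z=(h-G(t),\,h'-G'(t))$. Subtracting $G''=G+\frac12G^2$ from (1.2) gives

$$|dZ/ds|\le\mathrm{const}\,(|Z|+1/r)\qquad\text{as long as }|Z|\le1,$$

with a constant depending only on $\delta$. Since $r\ge x_1\to\infty$, Gronwall's inequality shows that $h$ continues along the whole segment, with $Z=O(1/r)$. Continuations along neighboring segments agree, so $h$ is analytic on the half-strip. □

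*Proof of (v).* Take $M=(2N+2)\pi$. For $|k|\le N$ put

$$\zeta_k=x_1+i(\Im\ell+2k\pi)=\ell-\tfrac12\ln\ell+2k\pi i+o(1).$$

At $\xi=\zeta_k+\delta$ we have $t\to\delta+2k\pi i$ as $C\to\infty$. By (3.11) and (1.3), a branch of $\lambda=(12/h)^{1/2}$ satisfies

$$\lambda(\xi)\to2\sinh(\delta/2),\qquad\lambda'(\xi)\to\cosh(\delta/2).$$

So Lemma 6 applies for each small $\delta$, once $|C|$ is large. It gives a disk about $\zeta_k+\delta$, of radius between $2\delta$ and $3\delta$, which contains exactly one pole. That pole is double.

For $\delta'<\delta/4$, the disk obtained from $\delta'$ lies inside the disk obtained from $\delta$, so the two contain the same pole. This pole is therefore $\zeta_k+o(1)$, which is (2.7). Finally, $\Re x_p(C;0)=x_1+o(1)$, so Lemma 5 with $\delta=\epsilon/2$ gives the pole-free region. □

## APPENDIX A. A LOCAL CRITERION FOR DOUBLE POLES

**Lemma 6.** *There is an $\eta>0$ with the following property. Let $h$ be a solution of (1.2), analytic and nonzero at a point $\xi$ with $|\xi|\ge1$. Suppose a branch $\lambda$ of $(12/h)^{1/2}$ satisfies*

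$$|\lambda(\xi)|<\eta,\qquad|\lambda'(\xi)-1|<\eta .$$

*Then $h$ continues meromorphically to the disk $|x-\xi|<2|\lambda(\xi)|$. It has exactly one pole there, and that pole is double.*

*Proof.* By (1.2), the function $p=1-\frac4{25x^2}+h$ satisfies

$$p''+\frac{p'}x-\frac{4p}{25x^2}=\frac12(p^2-1).$$

Put $\mu=\lambda(\xi)$, and return to the form (1.1) on the scale $\mu$:

$$t=\frac{5\xi}{4\mu}\Big(\big(x/\xi\big)^{4/5}-1\Big),\qquad y=\frac{\mu^2}{12}\big(x/\xi\big)^{2/5}p .$$

With a dot denoting $d/dt=\mu(x/\xi)^{1/5}d/dx$, we obtain

$$\ddot y=6y^2+f,\qquad f=-\frac{\mu^4}{24}+\gamma t,\qquad\gamma=-\frac{\mu^5}{30\xi}.$$

Since $h=12\lambda^{-2}$ and $h'=-24\lambda^{-3}\lambda'$, the initial data are $y(0)=1+O(\eta)$ and $\dot y(0)=-2+O(\eta)$.

Near $t=0$ define

$$v=y^{-1/2},\qquad E=\dot y^2-4y^3-2fy,\qquad W=E+\gamma\,\dot y/y,$$

with $v(0)$ near $1$. Differentiation gives

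$$\dot E=-2\gamma y,\qquad\frac d{dt}\frac{\dot y}y=2y-fv^2-Ev^4,\qquad\ddot v=fv^3+\tfrac34Ev^5 .$$

Since $Ev=Wv+2\gamma\dot v$, the functions $v$ and $W$ solve the polynomial system

$$\ddot v=fv^3+\tfrac34v^4(Wv+2\gamma\dot v),\qquad\dot W=-\gamma fv^2-\gamma v^3(Wv+2\gamma\dot v), \tag{A.1}$$

with $(v,\dot v,W)(0)=(1,1,0)+O(\eta)$.

For $f=\gamma=0$ and data $(1,1,0)$, the solution of (A.1) is $v=1+t$, $W=0$. By analytic dependence on data and parameters, for small $\eta$ the function $v$ is analytic on $|t|\le3$ and equals $1+t+O(\eta)$ there.

Put $\tau=(x-\xi)/\mu$. On $|\tau|\le2$ we have $t=\tau+O(\eta)$, and hence $v=1+\tau+O(\eta)$. All implied constants are absolute. By Rouché's theorem, $v$ has exactly one zero in $|\tau|<2$, and it is simple. The formula

$$h=\frac{12}{\mu^2v^2}\big(x/\xi\big)^{-2/5}-1+\frac4{25x^2}$$

gives the required continuation. □
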